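# Parity Laws for Multiple Charged Particles in a Spatio-Temporally Periodic Potential

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations of $N$ damped Coulomb particles in a spatio-temporally periodic (STP) potential indicate that the number of attractors and the type of the first bifurcation depend on the parity of $N$. We prove both laws for arbitrary $N$, in the following regimes. For every $N$, every damping and all but finitely many values of the charge $q$, a weak drive has exactly one attractor if $N$ is even and exactly two if $N$ is odd. For large even $N$ there are no exceptional parameters. At large $q$ and moderate damping, the first bifurcation occurs at an amplitude proportional to $q^{2-2/N}$. It doubles the period for odd $N$ and breaks a symmetry for even $N$. The main tool is a positivity property of the full long-range Coulomb force, valid through order $N$ of perturbation theory.

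## I. INTRODUCTION

Periodic forcing can create stable states that a static system does not have. The classical example is Kapitza's pendulum [1], whose equation also describes one particle in a standing wave, as in an electric curtain [2]. The stability of such a particle at an antinode is decided by the Mathieu equation.

Myers, Wu, Marshall and Danforth [3] placed $N$ repelling charges in one wavelength of the standing wave. Their simulations, with damping $\beta=0.6$ and charge $q=1$, show one final state for even $N$ and two for odd $N$. For even $N\ge8$ the particles avoid the antinodes. The first bifurcation is reported to be a flip for odd $N$, a Neimark bifurcation for $N=2,4,6$, and a cyclic fold (multiplier $+1$) for even $N\ge 8$. The count is explained by the symmetry of a regular polygon. Symmetry, however, does not exclude further attractors, and we know of no proof of these observations.

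The closest rigorous results concern harmonic nearest-neighbor chains in a static potential. Saadatpour and Levi [4] described the global dynamics of such chains for weak potentials. Levi and Zhou [5], extending an argument of Arnold, showed that the pinning force on $N$ particles is at most of order $N$ in the amplitude. To count attractors, one must also show that the leading coefficient does not vanish. For the static harmonic chain this follows from the positive recursion of the semistandard map [6]. The Coulomb force instead produces terms of both signs at every range, and damping makes them complex.

In this paper we resolve the signs with a contour integral and a convexity lemma. The lemma is related to Kaluza's sign theorem and to the product theorem for renewal sequences [7]. We also use standard tree expansions [8]. The idea that a half-period symmetry suppresses period doubling is due to Swift and Wiesenfeld [9].

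## II. METHODS

Let $N\ge2$ and $\beta,q>0$. Label the particles and their periodic images so that $x_j<x_{j+1}$ and $x_{j+N}=x_j+2\pi$. The model of Ref. 3, with the image sum written out, is

$$\ddot x_j+\beta\dot x_j=-A\cos t\sin x_j+q^2\sum_{l\ge1}\left[\frac1{(x_j-x_{j-l})^2}-\frac1{(x_{j+l}-x_j)^2}\right].\tag{1}$$

We put

$$h=2\pi/N,\quad M=\operatorname{lcm}(2,N),\quad \xi_k=\pi k/N,\quad k'=\min(k,N-k).$$

Brackets $\langle\cdot\rangle$ denote the time average, $\mathbf 1=(1,\dots,1)$, and $\langle\psi,X\rangle=\langle\psi\cdot X\rangle/N$. The coefficient of $z^k$ in a series $F$ is $F_k$ or $[F]_k$.

### A. The Phase Space

States that differ by the relabeling $x_j\to x_{j+1}$ are identified. Write $x_j=\theta+jh+u_j$ with $\sum_{j=1}^Nu_j=0$, so that $\theta$ is defined modulo $h$. The interaction force is $-q^2\nabla U$, where

$$U=\sum_{l\ge1}\sum_{j=1}^N\left[\frac1{x_{j+l}-x_j}-\frac1{lh}\right].$$

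This function is uniformly convex in $u$, has minimum $0$ at $u=0$, and diverges at collisions. The Hessian of $q^2U$ at $u=0$ has eigenvalues

$$\omega_k^2=q^2\Big(\frac N\pi\Big)^3\sum_{l\ge1}\frac{\sin^2l\xi_k}{l^3}\asymp q^2Nk'^2\log\frac{eN}{k'},\qquad 0<k<N,\tag{2}$$

together with the eigenvalue $0$ on $\mathbf 1$. The constants in $\asymp$ are absolute.

Equation (1) is invariant under the reflection $x_j\to-x_{-j}$ and the half-period symmetry $x(t)\to x(t+\pi)+\pi$.

### B. Poincaré Sections

Let $\mathcal P$ be the time-$2\pi$ map. To find its fixed points, add a constant force $-f$ to the right side of (1). Seek a $2\pi$-periodic solution $x_j=\theta+jh+w_j(t)$ with $\langle\mathbf 1,w\rangle=0$.

The symbol $\omega_k^2-m^2+i\beta m$ vanishes only for $k=m=0$. The implicit function theorem therefore gives a locally unique pair $(w,f)$, analytic in the two small variables $A_\pm=Ae^{\pm i\theta}$. By uniqueness, $f$ is odd in $\theta$ and has periods $h$ and $\pi$. Only the harmonics $\sin nM\theta$ can occur, and each carries a factor $A^{nM}$. Hence

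$$f(\theta,A)=A^M\sin M\theta\,\big(c_N+O(A^2)\big),\tag{3}$$

which defines $c_N=c_N(\beta,q)$. The fixed points near the equally spaced lattice are the zeros of $f$.

The orbits with $\theta=0$ and $\theta=\pi/N$ are reflection symmetric. For odd $N$, each is *pinned*: a particle rests at one of the antinodes $0,\pi$. For even $N$, the first is pinned at both antinodes. The second is *straddling*: each antinode lies midway between two particles.

The linearization about a periodic orbit is

$$\mathcal L=\partial_t^2+\beta\partial_t+q^2\mathcal H(t),\qquad \mathcal H=\nabla^2U+q^{-2}A\cos t\,\operatorname{diag}(\cos x_j).$$

Let $\lambda$ be a real Floquet exponent, and let $e^{-\lambda t}\psi$ solve the adjoint equation with $\psi$ periodic. Integration by parts gives, for every periodic $X$,

$$\lambda\,\langle\psi,2\dot X+(\beta+\lambda)X\rangle=-\langle\psi,\mathcal LX\rangle.\tag{4}$$

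### C. The Leading Harmonic

To compute $c_N$, set $A_-=0$. Relabeling symmetry gives $iw_j=v(z_j,t)$, where $v=\sum_{k\ge1}v_k(t)z^k$ and $z_j=-\frac12A_+e^{ijh}$. Define

$$y(l)=1+\sum_k\frac{\sin l\xi_k}{l\xi_k}\,kv_kz^k,\qquad P(l)=1-y(l)^{-2}.$$

The gap $x_{j+l}-x_j$ equals $lh\,y(l)$ evaluated at $z=z_je^{ilh/2}$. Substitution in (1) gives, for $k<M$,

$$\ddot v_k+\beta\dot v_k+\mathcal K_k=\cos t\,[e^v]_{k-1},\qquad \mathcal K_k=\frac{2q^2}{h^2}\sum_{l\ge1}\frac{\sin l\xi_k}{l^2}P_k(l),\tag{5}$$

with $\langle v_N\rangle=0$ when $N$ is odd. Averaging the equation of order $M$ gives

$$c_N=2^{1-M}\big\langle\cos t\,[e^v]_{M-1}\big\rangle.\tag{6}$$

In particular, $c_N$ is a rational function of $\beta$ and $q^2$.

We also need the static problem $\partial_jU+s\sin x_j=-g$, with $\theta$ prescribed and $s$ small. The same argument gives

$$g(\theta,s)=(-1)^N\kappa_Ns^N\sin N\theta+O(s^{N+1}),\qquad\kappa_N=2^{1-N}[e^{\bar v}]_{N-1}.\tag{7}$$

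Here $\bar v$ solves $\mathcal K_k=[e^{\bar v}]_{k-1}$ for $k<N$, with $q=1$.

## III. RESULTS

### A. Overview

**Theorem 1 (number of attractors).**

(a) *Suppose $c_N\ne0$. For all sufficiently small $A>0$, every solution of (1) converges to one of the $2M/N$ periodic orbits with $\theta\in(\pi/M)\mathbb Z$. Those with $c_N\cos M\theta<0$ are attractors and capture almost all initial conditions. Thus there is one attractor for even $N$ and there are two for odd $N$. Their leading Floquet exponent is $-M|c_N|A^M(1+O(A))/\beta$.*

(b) *For every $N$ and $\beta$, $c_N\ne0$ for all but finitely many $q$. For large $q$, $c_N>0$ if $N$ is even (straddling attractor) and $c_N<0$ if $N$ is odd (pinned attractors).*

(c) *For every $\beta$ and $q$, $c_N>0$ for all sufficiently large even $N$.*

(d) *If $N$ is even and $Nq^2>2\pi^3/(7\zeta(3))\approx7.37$, then $c_N>0$ for small $\beta$, and $c_N\neq0$ for all but finitely many $\beta$.*

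At $q=1$, the condition in (d) is exactly $N\ge8$, the range in which Ref. 3 observes straddling. Exceptional charges do exist. For $N=2$, Eq. (6) gives

$$c_2=\frac14\,\frac{\omega_1^2-1}{(\omega_1^2-1)^2+\beta^2},\qquad\omega_1^2=\frac{7\zeta(3)q^2}{\pi^3}.$$

This changes sign at the threshold in (d). It is negative at $q=1$, in agreement with the pinned pair found in Ref. 3.

**Theorem 2 (first bifurcation).** *Let $\beta\le3/5$, or $\beta\le1/5$ if $N\in\{2,4,6\}$. For large $q$, the attractors of Theorem 1 continue as stable orbits throughout $0<A<A_{c1}$, where*

$$A_{c1}=\Big(\frac{\alpha_*}{N\kappa_N}\Big)^{1/N}q^{2-2/N}\,(1+o(1)).$$

*Here $\kappa_N>0$, and $\alpha_*$ is the first instability threshold of*

$$\ddot\eta+\beta\dot\eta+\alpha\cos^Nt\;\eta=0.\tag{8}$$

*At $A_{c1}$ exactly one multiplier lies on the unit circle. It is simple, and equals $-1$ for odd $N$ and $+1$ for even $N$. At an amplitude $A_{c1}(1+o(1))$, orbits of period $4\pi$ bifurcate for odd $N$. For even $N$, pairs of $2\pi$-periodic orbits bifurcate that are exchanged by the half-period symmetry.*

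### B. Positivity of the Coulomb Expansion

We use the coefficients of $P=P(0)$ as unknowns in place of the $v_k$. They are related by

$$kv_k=[(1-P)^{-1/2}]_k=\sum_{p\ge1}d_p[P^p]_k,\qquad d_p=4^{-p}\binom{2p}p\le p^{-1/2}.\tag{9}$$

Write $D=z\,\partial_z$, so that $\phi(D)z^n=\phi(n)z^n$.

**Lemma 1.** *Let $\phi$ be convex on $[0,k]$ with $\phi(0)=0$. Then*

$$\mathcal N_k^\phi(P)=\big[2(1-P)^{3/2}\phi(D)(1-P)^{-1/2}\big]_k-\phi(k)P_k$$

*is a polynomial in $P_1,\dots,P_{k-1}$ with nonnegative coefficients.*

*Proof.* The linear terms cancel. By polarization, it suffices to take $P=\sum_{r=1}^p\epsilon_rz^{k_r}$, with $p\ge2$ and $\sum k_r=k$, and to examine the coefficient of $\epsilon_1\cdots\epsilon_p$. It is twice

$$\sum_{B\subseteq\{1,\dots,p\}}\gamma_{|B|}\,\phi\Big(k-\sum_{r\in B}k_r\Big),\qquad\gamma_j=(-\tfrac32)_j(\tfrac12)_{p-j},$$

where $(x)_j$ is the rising factorial. Only $\gamma_1$ is negative.

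The function $\chi(x)=\phi(k-x)-\phi(k)$ is convex and vanishes at $0$. It is therefore superadditive, and

$$\phi\Big(k-\sum_{r\in B}k_r\Big)\ge\phi(k)+\sum_{r\in B}\chi(k_r),$$

with equality when $|B|\le1$. So the sum is at least

$$\phi(k)\sum_B\gamma_{|B|}+\sum_r\chi(k_r)\sum_{B\ni r}\gamma_{|B|}.$$

By the Chu–Vandermonde identity, $\sum_B\gamma_{|B|}=(-1)_p=0$ and $\sum_{B\ni r}\gamma_{|B|}=-\frac32(0)_{p-1}=0$. ∎

**Proposition 2.** *For $0<k<N$,*

$$\mathcal K_k=\frac{\omega_k^2}{2k}P_k-\sum_{p\ge2}\ \sum_{k_1+\dots+k_p=k}Q(k_1,\dots,k_p)\,P_{k_1}\cdots P_{k_p}.\tag{10}$$

*The kernel $Q$ is symmetric. With $k_*=\max k_r$ and absolute constants $c,C>0$, it satisfies*

$$c\,q^2\,\frac{N-k}{p}\le Q(k_1,\dots,k_p)\le C^pq^2N(k-k_*).\tag{11}$$

*Proof.* Put $\xi=\xi_k$. The function $Y(l)=P_k(l)$ is even and entire, and $|Y(l)|=O(e^{\xi|\operatorname{Im}l|})$. The function

$$\frac1{l^2}\left[\frac{\pi\sin((\pi-\xi)l)}{\sin\pi l}\,Y(l)-(\pi-\xi)Y(0)\right]$$

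is regular at $0$ and is $O(|l|^{-2})$ on circles of half-integer radius. Its residue at a positive integer $l$ is $-Y(l)\sin(l\xi)/l^2$. Integrating around the right half-plane gives the Abel–Plana type formula

$$\sum_{l\ge1}\frac{\sin l\xi}{l^2}Y(l)=\int_0^\infty\Big[\Big(1-\frac\xi\pi\Big)Y(0)-K(\tau)Y(i\tau)\Big]\frac{d\tau}{\tau^2},\tag{12}$$

where

$$K(\tau)=\frac{\sinh((\pi-\xi)\tau)}{\sinh\pi\tau},\qquad (1-\xi/\pi)e^{-\xi\tau}\le K(\tau)\le e^{-\xi\tau}.$$

On the imaginary axis, $y_n(i\tau)=S_n\,nv_n$ with $S_n(\tau)=\sinh(\xi_n\tau)/(\xi_n\tau)$. Hence $\partial_\tau y=\phi_\tau(D)y$, where

$$\phi_\tau(n)=\xi_n\coth(\xi_n\tau)-1/\tau.$$

This is convex in $n$, because $x\coth x$ is convex. Differentiating $P=1-y^{-2}$ gives

$$\partial_\tau P_k(i\tau)=\phi_\tau(k)P_k(i\tau)+\mathcal N_k^{\phi_\tau}(P(i\tau)).$$

Therefore $P_k(i\tau)=S_k(\tau)P_k+R_k(\tau)$, where

$$R_k(\tau)=\int_0^\tau\frac{S_k(\tau)}{S_k(\tau')}\,\mathcal N_k^{\phi_{\tau'}}(P(i\tau'))\,d\tau'.$$

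By Lemma 1 and induction on $k$, $R_k$ is a polynomial in $P_1,\dots,P_{k-1}$ with nonnegative coefficients. Let $R(\tau)=R(\tau;k_1,\dots,k_p)$ be its symmetric kernel. Equation (12) now gives (10), with

$$Q=\frac{2q^2}{h^2}\int_0^\infty K(\tau)R(\tau)\,\frac{d\tau}{\tau^2}.$$

The linear coefficient in (10) is read off from (2) and (5).

*Lower bound.* For $\tau\le1/\xi$, the function $\phi_\tau(n)-c\tau n^2/N^2$ is still convex on $[0,k]$. For $\phi(n)=n^2$ we have $\mathcal N^\phi=\frac32(DP)^2/(1-P)$, whose kernel is

$$\frac{3}{2p(p-1)}\sum_{r\ne r'}k_rk_{r'}\ge \frac kp.$$

Since $S_n$ increases with $\tau$ and $S_n\ge1$, it follows that $R(\tau)\ge c\tau^2k/(pN^2)$ for $\tau\le1/\xi$. Integration over this range gives the left side of (11).

*Upper bound.* Expand $1-y(i\tau)^{-2}$ using (9). This writes $R(\tau)$ as a combination of products $\prod_BS_{k_B}$. Here $B$ runs over the blocks of a partition of $\{1,\dots,p\}$, and $k_B=\sum_{r\in B}k_r$.

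The coefficients have absolute sum at most $C^p$, and they sum to zero because $R(0)=0$. Each product lies between $S_{k_*}$ and $S_k$, because $\log S_n$ is nonnegative and convex in $n$ and vanishes at $n=0$. With $F(x)=\sinh x/x$, we obtain

$$R(\tau)\le C^p(S_k-S_{k_*})\le C^p(\xi_k-\xi_{k_*})\,\tau F'(\xi\tau).$$

Since $\int_0^\infty e^{-x}F'(x)\,dx/x=\frac12$, the right side of (11) follows. ∎

In the static problem, (9) and (10) give $P_k>0$ and $\bar v_k>0$ for all $k<N$, by induction. Thus

$$\kappa_N>0\quad\text{for every }N.\tag{13}$$

### C. The Number of Attractors

*Proof of Theorem 1(a).* Let $L=\frac12|\dot u|^2+q^2U+\epsilon\,u\cdot\dot u$, with $\epsilon>0$ small. Convexity gives $u\cdot\nabla U\ge U\ge c|u|^2$, and therefore

$$\dot L\le-cL+CA^2.$$

Also $\ddot\theta+\beta\dot\theta=O(A)$. Hence there are no collisions, and every solution eventually stays within $O(A)$ of the circle $u=\dot u=\dot\theta=0$.

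At $A=0$ this circle consists of fixed points of $\mathcal P$, and all its normal multipliers lie inside the unit disc. We apply the persistence theorem for normally attracting manifolds [10]. For small $A$ there is a nearby invariant $C^1$ circle, and every orbit in a fixed neighborhood is asymptotic to an orbit on that circle.

On the circle, $\mathcal P$ preserves orientation, and its fixed points are the zeros of (3). There are $2M/N$ of these modulo $h$. So every solution converges to one of them.

At a zero of $f$, differentiation in $\theta$ gives $\mathcal L\,\partial_\theta x=-f_\theta\mathbf 1$. Both $\partial_\theta x$ and $\psi$ equal $\mathbf 1+O(A)$. By (4), the exponent near zero is

$$\lambda=\frac{f_\theta}\beta\,(1+O(A))=\frac{Mc_N\cos M\theta}{\beta}\,A^M(1+O(A)).\tag{14}$$

The fixed points thus alternate between sinks and hyperbolic saddles. The stable manifolds of the saddles have measure zero. ∎

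### D. Even Particle Numbers at Fixed Charge

Let $N$ be even, and put $\sigma=m^2-i\beta m$ for the time harmonic $e^{imt}$. By (9),

$$[e^v]_{k-1}=\sum_{p\ge0}\ \sum_{k_1+\dots+k_p=k-1}E(k_1,\dots,k_p)P_{k_1}\cdots P_{k_p}.$$

Here $0\le E\le C^p$, and $E(1,\dots,1)\ge d_p/p$ for $p\ge1$.

Insert (9) and (10) in (5) and iterate. Then $2^{N-1}c_N$ becomes a sum over planar rooted trees with two kinds of vertices.

- There are $N$ *drive* vertices, including the root. Each carries a sign $\pm1$ from $\cos t$, and the signs sum to zero.
- The other vertices are *interaction* vertices. Each has at least two children.

The *size* $k$ of a vertex is the number of drive vertices in its subtree, and its frequency $m$ is the sum of their signs. Thus $|m|\le k'$. A vertex with $p$ children has weight

$$\frac{2k}{\omega_k^2-\sigma}\cdot\frac E2\quad\text{(drive)},\qquad\frac{2k}{\omega_k^2-\sigma}\Big(Q+\frac{\sigma d_p}k\Big)\quad\text{(interaction)},\tag{15}$$

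where $E$ and $Q$ are evaluated at the sizes of the children. The root has weight $E/2$. The weight of a tree is the product of its vertex weights. Each tree has fewer than $2N$ vertices, so there are at most $C^N$ trees.

*Proof of Theorem 1(d).* The function $G(\xi)=\sum_l\sin^2(l\xi)/l^3$ has $G(0)=G'(0)=0$ and $G''=-2\log(2\sin\xi)$. Hence $G(\xi)/\xi^2$ decreases on $(0,\pi/2]$, and $\omega_k^2/k'^2$ is smallest at $k=N/2$. Its value there is $7\zeta(3)Nq^2/(2\pi^3)$, which exceeds $1$ by hypothesis.

At $\beta=0$, all weights (15) are therefore finite and nonnegative, and their tree sum is positive. So the rational function $c_N$ of $\beta$ is regular and positive at $0$. ∎

*Proof of Theorem 1(c).* Constants may now depend on $\beta$ and $q$. By (2), $|\sigma|\le\omega_k^2/2$ for large $N$. Let $I$ be the number of interaction vertices of a tree.

*Trees with small $I$ have small phase.* By (2), each denominator has argument $O(1/(N\log N))$. By (11), the factor $Q+\sigma d_p/k$ has argument at most

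$$\frac{\beta|m|d_p}{kQ}\le\frac{C\sqrt p\,k'}{k(N-k)}\le\frac{C\sqrt p}N.$$

Since $\sum p\le2N$, the Cauchy–Schwarz inequality bounds the phase of the tree by $C/\log N+C\sqrt{I/N}$. Fix $\delta>0$ so that this is at most $\pi/3$ when $I\le\delta N$ and $N$ is large.

One such tree consists of the root with $N-1$ leaves attached, and its weight has modulus at least $c^N\omega_1^{-2(N-1)}$. So the trees with $I\le\delta N$ contribute a real part of at least $\frac12c^N\omega_1^{-2(N-1)}$.

*Trees with large $I$ are negligible.* By (2) and (11), the two weights (15) have moduli at most

$$C^{p+1}\frac k{k'}\,\omega_1^{-2}\qquad\text{and}\qquad C^p\Big(\frac k{k'}\Big)^2\Gamma,\qquad\Gamma=\frac{k-k_*}{k\log(eN/k')}\le1.$$

The vertices with $k>N/2$ lie on one path and have distinct sizes. Hence all the factors $k/k'$ together contribute at most $\prod_{j\le N/2}(N/j)^2\le C^N$.

Passing from a child other than the largest to its parent at least doubles the size. Therefore $\sum(k-k_*)\le N\log_2N$, the sum being over interaction vertices. All but $N^{3/4}\log_2N$ of them thus have $k-k_*\le N^{1/4}$. For those, $\Gamma\le2/\log N$: use the logarithm if $k\le\sqrt N$, and the ratio $(k-k_*)/k$ otherwise.

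The trees with $I>\delta N$ therefore have total modulus at most

$$C^N(2/\log N)^{\delta N/2}\,\omega_1^{-2(N-1)}.$$

For large $N$ this is smaller than the contribution found above, so $c_N>0$. ∎

### E. Scaling at Strong Coupling

Now fix $N$ and any $\beta>0$. Put

$$a=A/q^2,\qquad\alpha=N\kappa_Nq^2a^N,$$

and let $q\to\infty$ with $0<\alpha\le\alpha_0$. By (13), $a\to0$. Let $\theta_*=0$ for odd $N$ and $\theta_*=\pi/N$ for even $N$. The second pinned orbit for odd $N$ is the image of the first under the half-period symmetry.

**Lemma 3.** *For large $q$, the orbit with $\theta=\theta_*$ continues to all $\alpha\le\alpha_0$. In suitable coordinates its monodromy is within $O(a)$ of a block-diagonal matrix. One block is the monodromy of (8). The other has norm at most $e^{-\pi\beta}+O(a)$.*

*Proof.* Let $\Pi$ be the projection orthogonal to $\mathbf 1$. For constant $\theta$, solve

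$$\Pi\big[q^{-2}(\ddot u+\beta\dot u)+\nabla U+a\cos t\sin x\big]=0\tag{16}$$

as a formal series in $a$ with periodic coefficients. Each order inverts $\nabla^2U(0)+q^{-2}(\partial_t^2+\beta\partial_t)$ on trigonometric polynomials of bounded degree. So each coefficient differs by $O(q^{-2})$ from that of the static solution $\bar x(\theta,a\cos t)$.

Let $\hat x$ be the truncation at order $2N$, with $\theta=\theta_*$. It is reflection symmetric and satisfies (1) up to $O(q^2a^{2N+1})$.

We use the following energy estimate. Suppose $H(t)$ is symmetric and uniformly positive, with $\dot H=O(a)$. Along solutions of $\ddot\zeta+\beta\dot\zeta+q^2H\zeta=0$, the energy

$$\mathcal E=|\dot\zeta+\tfrac\beta2\zeta|^2+\zeta\cdot(q^2H-\tfrac{\beta^2}4)\zeta$$

satisfies $\dot{\mathcal E}=(-\beta+O(a))\mathcal E$. On periodic functions, the operator $\partial_t^2+\beta\partial_t+q^2H$ therefore has an inverse of sup norm $O(1/q)$.

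This applies to the linearization at $\hat x$ in the reflection-symmetric subspace, where $\theta$ is constant. The contraction principle gives a locally unique periodic orbit, continuous in $A$, with

$$x=\hat x+O(qa^{2N+1})=\bar x(\theta_*,a\cos t)+O(aq^{-2}).\tag{17}$$

The contraction constant is $O(q^2a^{2N+1})$, which tends to zero.

Consequently $q^2\mathcal H(t)=q^2\bar{\mathcal H}(a\cos t)+O(a)$, where $\bar{\mathcal H}(s)$ is the static Hessian. Differentiating the static equation gives $\bar{\mathcal H}\,\partial_\theta\bar x=-g_\theta\mathbf 1$. By (7), the lowest eigenvalue of $\bar{\mathcal H}(s)$ is $N\kappa_Ns^N(1+O(s))$. The other eigenvalues are bounded below by a positive constant.

Choose an orthogonal frame, analytic in $s$, that separates the lowest eigenvector. Its first two time derivatives are $O(a)$. In this frame the linearized system is (8) for one component $\eta$, and an equation of the above type for the remaining components $\zeta$. The error terms are $O(a)$ in the norm $|\eta|+|\dot\eta|+q|\zeta|+|\dot\zeta|$. Gronwall's inequality and the energy estimate finish the proof. ∎

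The error $O(a)$ is too large to decide stability when $\alpha$ is very small. The next lemma covers that range.

**Lemma 4.** *Let $r$ be the periodic solution of $\ddot r+\beta\dot r=-\cos^Nt$ with zero mean, for odd $N$. As $\alpha+1/q\to0$, the leading exponent of the orbit satisfies*

$$\beta\lambda=-(1+o(1))\begin{cases}\alpha\,\langle\cos^Nt\rangle,&N\text{ even},\\[2pt] \alpha^2\,\langle\dot r^2\rangle,&N\text{ odd}.\end{cases}$$

*Proof.* By Lemma 3, $\lambda$ is real, simple and $o(1)$. The estimates in that lemma also apply to the time-reversed adjoint equation, so $\psi=\mathbf 1+o(1)$. We construct a test function for (4).

Linearize formally about the solution of (16), for arbitrary $\theta$. Given a trigonometric polynomial $\eta(t)$, there is a unique formal periodic $\zeta\perp\mathbf 1$ such that $X=\eta\mathbf 1+\zeta$ satisfies

$$\mathcal LX=(\ddot\eta+\beta\dot\eta+T\eta)\mathbf 1,\qquad T=q^2\sum_{k\ge1}a^kT_k(\theta).\tag{18}$$

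The operators $T_k$ have three properties.

1. On trigonometric polynomials of bounded degree, $T_k=\bar T_k\cos^kt+O(q^{-2})$, where $\sum\bar T_ks^k=-g_\theta$. Also, $T_k$ shifts time harmonics by amounts congruent to $k$ modulo 2.
2. As a function of $\theta$, $T_k$ contains only harmonics $n$ with $|n|\le k$, $n\equiv k \pmod 2$ and $N\mid n$. This holds because $a$ and $\theta$ enter only through $ae^{\pm i\theta}$, and $T$ is invariant under relabeling.
3. $T_k1$ has no constant harmonic in $\theta$. Indeed, for $\eta=1$ we have $X=\partial_\theta x$, and $T1$ is the $\theta$-derivative of the mean residual force along the solution of (16).

Truncate at order $2N$ and set $\theta=\theta_*$. By (17), Eq. (18) then holds for the true orbit with error $O(q^3a^{2N+1})=o(\alpha^2)$.

For even $N$, take $\eta=1$. Properties 2 and 3 give $T_k1=0$ for $k<N$. So $T1=\alpha(\cos^Nt+o(1))$, and (4) gives the claim.

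For odd $N$, split $T=T^e+T^o$ according to the parity of $k$. The three properties give

$$T^e=O(a),\qquad T^o=\alpha(\cos^Nt+o(1)),\qquad T^e1=O(q^2a^{2N})=o(\alpha^2).$$

The function $T^o1$ has only odd time harmonics. The operator $T^e$ preserves this class, and $\partial_t^2+\beta\partial_t$ is invertible on it. Taking $N$ terms of a Neumann series, we obtain $\eta_1=\alpha(r+o(1))$ with

$$(\partial_t^2+\beta\partial_t+T^e)\eta_1=-T^o1+O(a^N\alpha).$$

The remainder is $o(\alpha^2)$. For $\eta=1+\eta_1$ we therefore have

$$\mathcal LX=\alpha^2r\cos^Nt\;\mathbf 1+o(\alpha^2).$$

Finally $\langle r\cos^Nt\rangle=\langle\dot r^2\rangle>0$, and (4) gives the claim. ∎

*Proof of Theorem 1(b).* Fix a large $q$ and let $A\to0$. Lemma 4 gives $\lambda\le-cA^M$ with $c>0$. Comparison with (3) and $\lambda=f_\theta(1+O(A))/\beta$ shows that $c_N\cos M\theta_*<0$. This is the stated sign. The rational function $c_N$ of $q^2$ is thus not identically zero, and has finitely many zeros. ∎

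### F. The First Bifurcation

Put $b=\beta/2$ and $W=\cos^Nt$. The period $\ell$ of $W$ is $\pi$ for even $N$ and $2\pi$ for odd $N$. The substitution $y=e^{bt}\eta$ turns (8) into

$$-\ddot y+b^2y=\alpha Wy.\tag{19}$$

Let $\Delta(\alpha)$ be the trace of its monodromy over $\ell$. Equation (8) is asymptotically stable exactly when $|\Delta|<2\cosh b\ell$. It has the multiplier $-1$ over $\ell$ when $\Delta=-2\cosh b\ell$.

**Lemma 5.** *Under the hypotheses of Theorem 2, $\Delta$ decreases strictly from $\Delta(0)=2\cosh b\ell$ until it crosses $-2\cosh b\ell$ transversally, at a point $\alpha_*$.*

*Proof.* We use the standard determinant formula

$$\Delta+2=4\cosh^2(b\ell/2)\prod_n(1-\alpha/\lambda_n).\tag{20}$$

The $\lambda_n$ are the antiperiodic eigenvalues of (19), counted with multiplicity. They are real because $-\partial_t^2+b^2$ is positive. For even $N$ they are positive, and for odd $N$ they occur in pairs $\pm\lambda_n$.

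By (20), $\Delta$ decreases up to the first positive eigenvalue. It has a single critical point between the first and the second, since the logarithmic derivative of (20) is strictly decreasing there. It suffices to find $\alpha$ between them with $\Delta<-2\cosh b\ell$.

On $J=[-\pi/2,\pi/2]$, let $\mu$ be the first Dirichlet eigenvalue of (19) and $\nu$ the second Neumann eigenvalue. Both are also antiperiodic eigenvalues on $J$. The trace of the Green operator gives the sum of the reciprocals of all antiperiodic eigenvalues on $J$:

$$\Sigma=\frac{\tanh(\pi b/2)}{2b}\int_JW\,dt.$$

Put $\rho=1/(\mu\Sigma)<1$. Rayleigh's principle with the trial function $\cos t$ gives

$$\rho\ge\frac{N+1}{N+2}\cdot\frac{4b\coth(\pi b/2)}{\pi(1+b^2)}\ge0.79\,\frac{N+1}{N+2}.\tag{21}$$

The last step uses $b\le0.3$ and $x\coth x\ge1+x^2/3-x^4/45$. Thus $\rho>1/2$. Hence $\mu$ is the smallest antiperiodic eigenvalue on $J$, and $\mu<\nu$.

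*Even $N$.* For $\mu<\alpha<1/((1-\rho)\Sigma)$, only one factor of (20) is negative. The product is at most

$$-(\alpha\rho\Sigma-1)\big(1-\alpha(1-\rho)\Sigma\big).$$

At $\alpha\Sigma=1/(2\rho(1-\rho))$, we obtain $\Delta<-2\cosh\pi b$ provided that

$$\frac{(2\rho-1)^2}{4\rho(1-\rho)}>\tanh^2\frac{\pi b}2.$$

For $N\ge8$, (21) gives $\rho\ge0.711$. The left side then exceeds $0.21$, while the right side is below $0.20$. For $N=2,4,6$ and $b\le0.1$, the left side exceeds $0.035$ and the right side is below $0.025$.

*Odd $N$.* Take $\alpha=\mu$. Let $y_1,y_2$ be the even and odd solutions normalized at $t=0$. Since $y_1(\pi/2)=0$, the transfer matrix across $J$ is

$$\begin{pmatrix}-1&0\\2\dot y_1\dot y_2&-1\end{pmatrix},$$

with the derivatives evaluated at $\pi/2$. Here $\dot y_1<0$, and $\dot y_2>0$ because $\mu<\nu$.

On $[\pi/2,3\pi/2]$ we have $W\le0$. The transfer matrix there has positive entries and, by symmetry, equal diagonal entries $Z$. Hence $\Delta\le-2Z$. One iteration of the Volterra equation gives

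$$Z\ge\cosh\pi b+\mu\,\frac{\sinh\pi b}{2b}\int_JW\,dt=\cosh\pi b+\frac{1+\cosh\pi b}{\rho}>1+2\cosh\pi b.$$

This exceeds $\cosh2\pi b$, because $\cosh(0.3\pi)<1.48<(1+\sqrt5)/2$.

It remains to check that at most one $\lambda_n$ lies in $(0,\mu]$. If two did, every $y$ in the span of their eigenfunctions would satisfy

$$\int_J(\dot y^2+b^2y^2)\,dt\le\mu\int_JWy^2\,dt,$$

with $\int_JWy^2>0$ for $y\neq 0$. Some nonzero $y$ in this span is $W$-orthogonal on $J$ to the first Neumann eigenfunction. For that $y$ the left side is at least $\nu\int_JWy^2$, contradicting $\mu<\nu$. ∎

*Proof of Theorem 2.* Take $\alpha_0$ slightly larger than $\alpha_*$, and let $\delta>0$ be small. For large $q$, the orbit is stable for $0<\alpha\le\delta$ by Lemma 4. It is stable for $\delta\le\alpha\le\alpha_*-\delta$ by Lemmas 3 and 5.

The multipliers of (8) over $2\pi$ have product $e^{-2\pi\beta}$. Near $\alpha_*$, Lemma 3 therefore shows that exactly one multiplier of the full system is close to the unit circle. It is simple and hence real. It is close to $-1$ for odd $N$ and to $(-1)^2=1$ for even $N$. By Lemma 5, it lies outside the circle at $\alpha_*+\delta$. Letting $\delta\to0$ gives the formula for $A_{c1}$.

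For odd $N$, put $\mathcal S=\mathcal P$. For even $N$, let $\mathcal S$ be the time-$\pi$ map followed by translation by $\pi$. Then $\mathcal S^2=\mathcal P$, and the orbit is fixed by $\mathcal S$ by uniqueness.

In both cases the critical Floquet solution is close to that of (8). So a simple eigenvalue of the derivative of $\mathcal S$ passes through $-1$, while the others stay inside the unit disc. The fixed-point index of $\mathcal S^2$ changes sign, but the fixed point of $\mathcal S$ remains nondegenerate. Points of period exactly two for $\mathcal S$ must therefore bifurcate. These are the orbits described in the theorem. ∎

## IV. CONCLUSION

The parity dependence found numerically in Ref. 3 holds for every particle number, with the full Coulomb image sum. The attractor count is global and holds at weak drive outside a finite set of charges. Relaxation takes a time of order $A^{-N}$ for even $N$ and $A^{-2N}$ for odd $N$, consistent with the very slow transients seen at small amplitude. At strong coupling, stability is governed by the single Hill equation (8), and the period of $\cos^Nt$ selects between period doubling and symmetry breaking.

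These results do not settle every observation at the particular values $\beta=0.6$, $q=1$. There the weak-drive count is proved for $N=2$ and for all sufficiently large even $N$. For any other given $N$, we have not excluded that $q=1$ is one of the finitely many exceptional charges. Theorem 2 includes $\beta=0.6$ for odd $N$ and for even $N\ge8$, but requires large $q$. We have not determined whether the bifurcations are supercritical, nor treated the Neimark bifurcations reported for $N=2,4,6$. Estimates uniform in $N$ near $A_{c1}$ would be the natural next step.
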